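\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{Two Hops Deep: Drill-Flatness and Quasi-Isometry\\ for Shallow Induced Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{drill-flat} if every large vertex set has a large subset that becomes scattered once a few small balls are deleted. Filtser, Le, M\"ahlmann, Pilipczuk and Pilipczuk proved that graphs excluding a shallow induced minor are drill-flat with balls of radius $37$, and asked whether radius $1$ is enough. We show that the answer is no, even for intersection graphs of horizontal and vertical segments, and that the optimal radius is $2$. If the $1$-subdivision of $K_h$ is excluded, then $h-2$ balls of radius $2$ suffice. This number is also optimal, and it does not grow with the scattering distance.

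We then show that drill-flatness need not come from a quasi-isometry to sparse graphs. We construct a class of locally bounded clique-width, hence monadically dependent and drill-flat, that is not quasi-isometric to any nowhere dense class. So the shallow counterpart of the fat minor conjecture is false even for induced minors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a set of vertices of a graph $G$. A set $B\subseteq V(G)$ is \emph{$(r,S)$-scattered} if no path of length at most $r$ in $G-S$ joins two distinct vertices of $B$. Vertices of $B$ that lie in $S$ are unconstrained. We write $N^\beta[X]$ for the set of vertices at distance at most $\beta$ from $X$. The graph $G$ is \emph{$(r,\beta)$-drill-flat} with \emph{budget} $s$ and \emph{overhead} $f$ if the following holds for every $m$:
\begin{quote}
for every $A\subseteq V(G)$ with $|A|\ge f(m)$ there are $B\subseteq A$ and $X\subseteq V(G)$, with $|B|=m$ and $|X|\le s$, such that $B$ is $(r,N^\beta[X])$-scattered.
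\end{quote}
The number $\beta$ is the \emph{drill radius}.

Drill radius $0$ gives \emph{flatness}, also called uniform quasi-wideness. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NOdM} proved that the flat classes are exactly the \emph{nowhere dense} ones, those that exclude a clique as a shallow minor at every depth. This equivalence underlies much of the algorithmic theory of sparse graphs. It says nothing about dense classes, since already cliques are not flat.

Filtser, Le, M\"ahlmann, Pilipczuk and Pilipczuk~\cite{FLMPP} found a dense version. Let $K_h^{(1)}$ be the $1$-subdivision of $K_h$. A class is \emph{induced-shallow-minor-free} (ISMF) if for every $r$ there is an $h$ such that no member has $K_h^{(1)}$ as an $r$-shallow induced minor. This covers every class excluding an induced minor, every monadically dependent class, and the intersection graphs of balls in any fixed dimension~\cite{FLMPP}. They proved that a graph with no $3d$-shallow induced $K_h^{(1)}$ is $(2d,37)$-drill-flat with budget $hd$ and overhead $m^{2^{O(hd)}}$ \cite[Theorem~1.5]{FLMPP}, and that drill-flatness characterizes the hereditary ISMF classes. They left open whether the radius $37$ can be lowered to $1$. This is the value one would expect, because deleting a closed neighborhood is the usual induced substitute for deleting a vertex.

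\paragraph{Main results.}
We settle this question and find the best radius. Radius $1$ already fails for string graphs, which exclude $K_5^{(1)}$ as an induced minor of any depth~\cite{Sinden}.

\begin{theorem}\label{thm:one}
For every $n$ there is a bipartite intersection graph $G$ of horizontal and vertical segments, and a set $A$ of $n$ vertices of $G$, with the following property. For every $X\subseteq V(G)$, every $(4,N^1[X])$-scattered subset of $A$ has at most $3|X|+1$ vertices.
\end{theorem}

Radius $2$, on the other hand, always works.

\begin{theorem}\label{thm:two}
Let $h,r\ge 3$, and let $G$ be a graph that does not contain $K_h^{(1)}$ as an $r$-shallow induced minor. Then $G$ is $(r,2)$-drill-flat with budget $h-2$ and overhead
\[
f(m)=\max\{m,\,h^4r\}^{\binom{r+h}{h}}.
\]
\end{theorem}

With $r=3d$, Theorem~\ref{thm:two} has the same hypothesis as the theorem of~\cite{FLMPP} and improves all of its parameters. The radius drops from $37$ to $2$, the budget from $hd$ to $h-2$, and the exponent of the overhead from $2^{O(hd)}$ to $2^{O(h+d)}$. The budget $h-2$ is best possible for $r\ge 10$ (Observation~\ref{obs:budget}).

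Our next result concerns the reason for drill-flatness. A \emph{$C$-quasi-isometry} from $G$ to $H$ is a map $\varphi\colon V(G)\to V(H)$ such that
\[
C^{-1}\dist_G(u,v)-C\le \dist_H(\varphi(u),\varphi(v))\le C\dist_G(u,v)+C
\]
for all $u,v$, and every vertex of $H$ is within distance $C$ of the image. A quasi-isometry turns a single vertex of $H$ into a ball of bounded radius in $G$. So the simplest explanation of Theorem~\ref{thm:two} would be that every hereditary ISMF class is quasi-isometric to a nowhere dense class.

This statement is the shallow counterpart of the conjecture that graphs with no induced $H$ minor are quasi-isometric to graphs with no $H$ minor; see~\cite{BH}. It holds for classes of bounded clique-width, which are quasi-isometric to classes of bounded treewidth~\cite{Hick,NSS,Distel}. We show that it fails as soon as the clique-width is only \emph{locally} bounded.

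\begin{theorem}\label{thm:qi}
There is an infinite class $\cC$ of bipartite graphs with the following properties.
\begin{enumerate}
\item \textnormal{[Local structure.]} For every $r$, in all but finitely many graphs of $\cC$, every ball of radius $r$ induces a subgraph that has clique-width at most $4$ and no induced cycle longer than $4$. The hereditary closure of $\cC$ is monadically dependent and ISMF.
\item \textnormal{[No sparse model.]} For every nowhere dense class $\cH$ and every $C$, only finitely many graphs of $\cC$ have a $C$-quasi-isometry to a graph of $\cH$.
\end{enumerate}
\end{theorem}

The proof uses much less than a quasi-isometry, and rules out coarse embeddings as well. Theorem~\ref{thm:qi} does not refute the conjecture for induced minors of unbounded depth.

\paragraph{Applications.}
The first two theorems give the sharp form of the characterization in~\cite{FLMPP}.

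\begin{corollary}\label{cor:char}
A hereditary class is ISMF if and only if, for every $r$, its members are $(r,2)$-drill-flat with a common budget and overhead. This is false with $1$ in place of $2$.
\end{corollary}

Distel~\cite{Distel} showed that graphs of bounded clique-width are quasi-isometric to graphs of bounded treewidth with an absolute constant. No such constant exists for locally bounded clique-width, even among the classes that do have a sparse model.

\begin{corollary}\label{cor:const}
For every $C$ there is a class of locally bounded clique-width that is quasi-isometric to a nowhere dense class, but is not $C$-quasi-isometric to any nowhere dense class.
\end{corollary}

\paragraph{Related work.}
The budget $h-2$ matches the one that Atserias, Dawar and Kolaitis~\cite{ADK} obtained for flatness of $K_h$-minor-free graphs. Polynomial overhead for nowhere dense classes is due to Kreutzer, Rabinovich and Siebertz~\cite{KRS}, with explicit bounds by Pilipczuk, Siebertz and Toru\'nczyk~\cite{PST}. We follow these proofs and~\cite{FLMPP} in collecting hubs until a clique minor appears. The gap between radius $1$ and radius $2$ is familiar from $\chi$-boundedness. Balls of radius $2$ control the chromatic number of string graphs~\cite{CSS}, whereas neighborhoods do not, even for segments~\cite{Pawlik}.

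The fat minor conjecture of Georgakopoulos and Papasoglu~\cite{GP} was disproved by Davies, Hickingbotham, Illingworth and McCarty~\cite{DHIM}, and its weak form by Albrechtsen and Davies~\cite{AD}; see also~\cite{ADG}. Those examples rule out minor-free targets, and they come from the failure of the coarse Menger conjecture. Ours has a different cause, the small spectral radius of trees, which goes back to Kesten~\cite{Kesten}. Chen and Tan~\cite{CT} used graphs of large girth in a related way, to show that long paths cannot be covered by few clusters in Steiner point removal.

\section{Technical Overview}

\subsection{The drill radius}

The natural strategy is greedy. If $A$ has no large scattered subset, then some vertex $x$, a \emph{hub}, is close to many vertices of $A$. We delete a ball around $x$, keep only those vertices of $A$, and repeat. After many rounds we have many hubs, each joined to the remaining vertices of $A$ by short paths, its \emph{legs}. We would like the legs to form an induced subdivided clique.

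\paragraph{Why radius one fails.}
Deleting $N^1[x]$ keeps later legs away from $x$. It does not keep a later hub away from the neighbors of $x$. So each new hub may be adjacent to the ends of all the earlier legs, and the process can go on forever without producing an induced minor. Our example realizes this with one hub for each interval of $A$. A hub with a shorter interval dominates more legs, but serves fewer vertices of $A$.

\paragraph{Why radius two works.}
If we delete $N^2[x]$, later hubs and legs avoid the last two vertices of each leg of $x$. They may still touch the rest of the leg. But a vertex that does this for many legs is a hub with \emph{shorter} legs than $x$, so we can discard $x$ and use that vertex instead. We keep the hubs on a stack, and the sequence of leg lengths decreases lexicographically at every step. When no hub can be improved, randomly chosen legs do not interfere with one another. A stack of $h-1$ such hubs gives an induced $K_h^{(1)}$.

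\subsection{Graphs with no sparse model}

Take a layered digraph of large degree and very large girth. Join each source to each sink that it reaches. Locally this is the reachability graph of an oriented tree, which is a very simple dense graph.

Each vertex $c$ of the digraph defines a biclique, between the sources above it and the sinks below it. A sparse graph $H$ that models the metric has to route a constant fraction of this biclique through a bounded set $X_c$ of \emph{popular} vertices. Now follow a random source-to-sink path $c_0,c_1,\dots,c_k$. Its ends are joined in $H$ by a path of bounded length, and this path has to meet many of the sets $X_{c_i}$. If there are enough layers, two of these sets must share a vertex.

However, the vertices $c$ for which a given $x\in V(H)$ is popular lie close together, so they lie in a tree. A random walk in a tree of large degree rarely returns to a finite set in which it started at a random point. Hence the sets $X_{c_i}$ are usually disjoint, which is a contradiction.

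\section{Preliminaries}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Two vertex sets \emph{touch} if they intersect or some edge joins them. An \emph{induced model} of $F$ in $G$ assigns pairwise disjoint connected \emph{branch sets} to the vertices of $F$, so that two branch sets touch exactly when the two vertices are adjacent in $F$. It is \emph{$r$-shallow} if every branch set induces a subgraph of radius at most $r$. In that case $F$ is an \emph{$r$-shallow induced minor} of $G$. Every $h$-vertex graph is a $1$-shallow induced minor of $K_h^{(1)}$, so our definition of ISMF agrees with that of~\cite{FLMPP}, which allows any excluded graph.

We use the following results.

\begin{theorem}[\cite{NOdM}]\label{thm:flat}
If $\cH$ is nowhere dense, then for every $r$ there are $s$ and $f$ such that every $H\in\cH$ is $(r,0)$-drill-flat with budget $s$ and overhead $f$.
\end{theorem}

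\begin{theorem}[{\cite[Theorem~1.6]{FLMPP}}]\label{thm:converse}
Let $\cC$ be hereditary. Suppose there is a $\beta$ such that, for every $r$, the members of $\cC$ are $(r,\beta)$-drill-flat with a common budget and overhead. Then $\cC$ is ISMF.
\end{theorem}

The \emph{clique-width} of a graph is the least number of labels needed to build it from single labeled vertices by three operations: disjoint union, renaming a label, and adding all edges between two labels. It does not increase in induced subgraphs. A class has \emph{locally bounded clique-width} if, for every $r$, the balls of radius $r$ in its members induce subgraphs of bounded clique-width. A class is \emph{monadically dependent} if no first-order transduction produces all graphs from it. Every class of locally bounded clique-width is monadically dependent~\cite{GT}; this is all we need about the notion.

\section{The Optimal Drill Radius}

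\subsection{Radius one is not enough}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For integers $1\le i\le j\le n$, $c\in[n]$ and $0\le k<n$, define the segments
\[
u_{i,j}=\Bigl[i,\;j+\tfrac12\Bigr]\times\Bigl\{j-i+\tfrac{i}{2n+2}\Bigr\},
\qquad
v_{c,k}=\Bigl\{c+\tfrac{k}{2n}\Bigr\}\times\Bigl[0,\;k+\tfrac12\Bigr].
\]
Parallel segments lie on distinct lines, so the intersection graph $G$ is bipartite. Moreover,
\begin{equation}\label{eq:adj}
u_{i,j}\text{ is adjacent to }v_{c,k}\quad\Longleftrightarrow\quad i\le c\le j\ \text{ and }\ j-i\le k.
\end{equation}
Let $A=\{u_{i,i}:i\in[n]\}$, and let $B\subseteq A$ have indices $b_1<\dots<b_m$. Call the $m-1$ intervals $[b_t,b_{t+1}]$ \emph{gaps}. By~\eqref{eq:adj}, each gap $[i,j]$ has a path of length four between two vertices of $B$:
\[
P_{i,j}=\bigl(u_{i,i},\ v_{i,j-i},\ u_{i,j},\ v_{j,j-i},\ u_{j,j}\bigr).
\]
We claim that each closed neighborhood meets at most three of these paths.

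If $N^1[v_{c,k}]$ meets $P_{i,j}$, then $c\in[i,j]$. This holds for at most two gaps.

If $N^1[u_{p,q}]$ meets $P_{i,j}$, then $[p,q]$ contains $i$ or $j$, and $j-i\ge q-p$. Suppose this holds for four gaps. The middle two are then contained in $[p,q]$, so their lengths sum to at most $q-p$. This is impossible, because both lengths are positive and at least $q-p$.

If $B$ is $(4,N^1[X])$-scattered, then $N^1[X]$ meets all $m-1$ paths. Hence $m-1\le 3|X|$.
\end{proof}

\subsection{Radius two is enough}

Fix $G$, $h$, $r$ as in Theorem~\ref{thm:two}, and fix $m$. Put $M=\max\{m,h^4r\}$.

\begin{definition}
Let $A\subseteq V(G)$ be nonempty. A \emph{stack} for $A$ is a sequence $(x_1,\ell_1),\dots,(x_k,\ell_k)$ of vertices and nonnegative integers, possibly empty, with the two properties below. For $i\in[k+1]$ we write $G_i=G-N^2[\{x_1,\dots,x_{i-1}\}]$, where the balls are taken in $G$.
\begin{enumerate}
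\item \textnormal{[Order.]} $\ell_1\le\dots\le\ell_k\le r$.
\item \textnormal{[Reach.]} For all $i\in[k]$ and $a\in A$, the graph $G_i$ has a path of length at most $\ell_i$ from $a$ to $x_i$.
\end{enumerate}
For $v\in V(G_i)$, let $A_i(v,\ell)$ be the set of vertices of $A\cap V(G_i)$ within distance $\ell$ of $v$ in $G_i$. We call $v$ \emph{$(i,\ell)$-heavy} if $|A_i(v,\ell)|\ge|A|/M$. The stack is \emph{tight} if there is no $(i,\ell_i-1)$-heavy vertex for any $i\in[k]$.
\end{definition}

Note that $G=G_1\supseteq G_2\supseteq\cdots$ are induced subgraphs. We prove the next lemma in Section~\ref{sec:model}.

\begin{lemma}\label{lem:model}
If there is a tight stack with $h-1$ entries and $\ell_1\ge 3$, then $K_h^{(1)}$ is an $r$-shallow induced minor of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $|A|\ge M^{\binom{r+h}{h}}$. If some ball $N^2[x]$ contains $m$ vertices of $A$, these form the set $B$, with $X=\{x\}$. So assume that there is no such ball, and run the following procedure.

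\begin{tcolorbox}[colback=white]
\textsc{Drill}$(A)$. Start with the empty stack, and repeatedly apply the first rule that is possible.
\begin{enumerate}
\item \emph{Shorten.} If the stack is not tight, take the least $i$ for which there is an $(i,\ell_i-1)$-heavy vertex $v$. Replace $A$ by $A_i(v,\ell_i-1)$, and replace the entries $i,\dots,k$ by the single entry $(v,\ell_i-1)$.
\item \emph{Push.} If there is a $(k+1,r)$-heavy vertex $v$, replace $A$ by $A_{k+1}(v,r)$ and append $(v,r)$.
\item \emph{Stop.} Return $A$ and $X=\{x_1,\dots,x_k\}$.
\end{enumerate}
\end{tcolorbox}

Both updates preserve [reach], and Push preserves [order]. For Shorten, suppose that $i>1$ and $\ell_{i-1}=\ell_i$. Since $G_i\subseteq G_{i-1}$, the vertex $v$ is also $(i-1,\ell_{i-1}-1)$-heavy, against the choice of $i$. So Shorten preserves [order] too.

\medskip\noindent\textbf{Termination.}
Let $T=\binom{r+h-3}{h-1}$, so that $T+1\le\binom{r+h}{h}$. Each update divides $|A|$ by at most $M$. Hence $|A|\ge M\ge m$ as long as at most $T$ updates have been made. During this time every $\ell_i$ is at least $3$, since otherwise $A\subseteq N^2[x_i]$. By Lemma~\ref{lem:model}, Push is never applied to a stack with $h-1$ entries, so the stack never has more.

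Pad $(\ell_1,\dots,\ell_k)$ with the symbol $\infty$ to length $h-1$. The result is a nondecreasing sequence over the $r-1$ symbols $3,\dots,r,\infty$, and there are exactly $T$ such sequences. Each update makes the sequence lexicographically smaller. So the procedure stops after fewer than $T$ updates.

\medskip\noindent\textbf{The output.}
At the end $|A|\ge M$ and the stack is tight, so $|X|\le h-2$ by Lemma~\ref{lem:model}. Build $B$ greedily. Pick a remaining vertex $a$ of $A$, put it in $B$, and discard it. If $a\in V(G_{k+1})$, discard all of $A_{k+1}(a,r)$. No vertex is $(k+1,r)$-heavy, so each pick discards at most $|A|/M$ vertices. We can therefore make $m$ picks. The resulting set is $(r,N^2[X])$-scattered.
\end{proof}

\subsection{From a tight stack to an induced minor}\label{sec:model}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Let $g=h-1$. For every $a\in A$ and $i\in[g]$, fix a shortest path $P(a,i)$ from $a$ to $x_i$ in $G_i$.

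\medskip\noindent\textbf{Choosing the legs.}
We use one \emph{label} $e$ for each two-element subset of $[g]$, with $I(e)=e$, and one further label $*$, with $I(*)=[g]$. There are $g^2$ pairs $(e,i)$ with $i\in I(e)$. For each label $e$, choose $a_e\in A$ uniformly and independently at random. For $i\in I(e)$ define
\[
W_{e,i}=\{x_j: i\le j\le g\}\ \cup\bigcup_{f\ne e}\ \bigcup_{j\in I(f),\ j\ge i}V\bigl(P(a_f,j)\bigr).
\]
This is a subset of $V(G_i)$ with at most $g+g^2r\le h^2r$ vertices, and it does not depend on $a_e$. By tightness, a fixed vertex of $G_i$ is within distance $\ell_i-1$ of $a_e$ in $G_i$ with probability less than $1/M$. Since $g^2\cdot h^2r<M$, the union bound gives a choice for which
\begin{equation}\label{eq:far}
\dist_{G_i}(a_e,w)\ge\ell_i\qquad\text{for all labels $e$, all $i\in I(e)$ and all $w\in W_{e,i}$.}
\end{equation}
Fix this choice. Taking $w=x_i$ shows that $P(a_e,i)$ has length exactly $\ell_i\ge3$. Let $y_{e,i}$ be the neighbor of $x_i$ on this path, and let $Q_{e,i}$ be the vertex set of the path without $x_i$ and $y_{e,i}$. Put $Z_e=\bigcup_{i\in I(e)}Q_{e,i}$. This set is connected and has radius at most $r$, with center $a_e$.

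\medskip\noindent\textbf{Which sets touch.}
Every vertex of $Q_{e,i}$ is within distance $\ell_i-2$ of $a_e$ in the induced subgraph $G_i$. By~\eqref{eq:far},
\begin{equation}\label{eq:later}
Q_{e,i}\text{ does not touch }W_{e,i}.
\end{equation}
Since $G_i$ avoids $N^2[x_j]$ for $j<i$, we also have
\begin{equation}\label{eq:earlier}
V(G_i)\text{ does not touch }N^1[x_j]\text{ when }j<i.
\end{equation}
These two facts give the following.
\begin{enumerate}
\item[(a)] For $i\ne j$, the sets $\{x_i\}\cup\{y_{e,i}:i\in I(e)\}$ and $\{x_j\}\cup\{y_{e,j}:j\in I(e)\}$ do not touch. This follows from~\eqref{eq:earlier}.
\item[(b)] For $e\ne f$, the sets $Z_e$ and $Z_f$ do not touch. Indeed, consider $Q_{e,i}$ and $Q_{f,j}$, where by symmetry $j\ge i$. Then $Q_{f,j}\subseteq W_{e,i}$, and~\eqref{eq:later} applies.
\item[(c)] The set $Z_e$ touches no $x_j$, and no $y_{f,j}$ with $f\ne e$. For its part $Q_{e,i}$, use~\eqref{eq:earlier} if $j<i$ and~\eqref{eq:later} if $j\ge i$.
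\item[(d)] For $j\in I(e)$, the vertex $y_{e,j}$ has a neighbor in $Z_e$. It does not lie in $Z_e$, by (c), because it is adjacent to $x_j$.
\end{enumerate}
By (c) and (d), $y_{e,j}\ne y_{f,j}$ whenever $e\neq f$.

\medskip\noindent\textbf{The model.}
Represent vertex $i\in[g]$ of $K_h$ by the star $S_i=\{x_i\}\cup\{y_{e,i}:e\ne *,\ i\in e\}$, and vertex $h$ by $Z_*$. Represent the subdivision vertex of the edge $e\subseteq[g]$ by $Z_e$, and that of the edge $\{i,h\}$ by $\{y_{*,i}\}$. By (a)--(d) these sets are pairwise disjoint, and the pairs that touch are exactly
\[
(S_i,Z_e)\text{ with }e\ne*\text{ and }i\in e,\qquad (S_i,\{y_{*,i}\}),\qquad(\{y_{*,i}\},Z_*).
\]
So they form an $r$-shallow induced model of $K_h^{(1)}$.
\end{proof}

\subsection{The budget}

\begin{observation}\label{obs:budget}
For $r\ge10$, the budget in Theorem~\ref{thm:two} cannot be lowered to $h-3$, whatever the overhead.
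\end{observation}

\begin{proof}
Take the complete bipartite graph with sides $U$ and $A$, where $|U|=h-2$ and $A$ is arbitrarily large. Replace each edge by a path of length $5$, called a leg. The resulting graph has no $K_h$ minor. A ball of radius $2$ that contains $x\in U$ meets only legs at $x$. A ball of radius $2$ that avoids $U$ meets only legs at a single vertex of $A$.

Delete at most $h-3$ such balls. Some $x\in U$ survives, and so do its legs to all but $h-3$ vertices of $A$. Those vertices are pairwise within distance $10$. So a scattered subset of $A$ has at most $h-2$ vertices.
\end{proof}

\section{Drill-Flat Graphs with No Sparse Model}

\subsection{The construction, and proof of Theorem~\ref{thm:qi}}

A \emph{$(k,D)$-network} is a digraph $\Lambda$ whose vertex set is split into layers $V_0,\dots,V_k$ of equal size. Every arc goes from some $V_{i-1}$ to $V_i$. Every vertex outside $V_k$ has out-degree $D$, and every vertex outside $V_0$ has in-degree $D$. The vertices of $V_0$ are \emph{sources}, and those of $V_k$ are \emph{sinks}. Distances, balls and girth in $\Lambda$ refer to the underlying undirected graph. If the girth exceeds $2\rho+1$, then every ball of radius $\rho$ induces a tree.

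\begin{observation}\label{obs:exist}
For all $k,D\ge2$ and all $g$ there is a $(k,D)$-network of girth greater than $g$.
\end{observation}

\begin{proof}
There is a $kD$-regular graph of girth greater than $g$~\cite{ES}. Its bipartite double cover $F$ has the same two properties. By K\H{o}nig's edge-coloring theorem, $F$ splits into $D$-regular spanning subgraphs $F_1,\dots,F_k$. Let $V_i=V(F)\times\{i\}$, with an arc from $(u,i-1)$ to $(v,i)$ whenever $uv\in E(F_i)$. The neighbors of any vertex have distinct first coordinates. So a cycle projects to a closed non-backtracking walk in $F$, and has length greater than $g$.
\end{proof}

The \emph{reachability graph} $G(\Lambda)$ is the bipartite graph on $V_0\cup V_k$ in which a source $p$ is adjacent to a sink $q$ if $\Lambda$ has a directed path from $p$ to $q$. Clearly $\dist_\Lambda\le k\cdot\dist_{G(\Lambda)}$.

\begin{lemma}\label{lem:local}
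Let $\Lambda$ be a $(k,D)$-network of girth greater than $2(r+1)k+1$. Every ball of radius $r$ in $G(\Lambda)$ induces a subgraph that has clique-width at most $4$ and no induced cycle longer than $4$.
\end{lemma}

Call $\varphi\colon V(G)\to V(H)$ an \emph{$(L,R)$-embedding} if it has two properties:
\begin{enumerate}
\item \textnormal{[Short edges.]} If $uv\in E(G)$, then $\dist_H(\varphi(u),\varphi(v))\le L$.
\item \textnormal{[No collapse.]} If $\dist_H(\varphi(u),\varphi(v))\le 2L$, then $\dist_G(u,v)\le R$.
\end{enumerate}
For an integer $C$, every $C$-quasi-isometry is a $(2C,5C^2)$-embedding.

\begin{lemma}\label{lem:main}
For all positive integers $L,s,N$ there is a $D_0$ such that the following holds. Let $\Lambda$ be a $(k,D)$-network with $k\ge16(L+1)$, $D\ge D_0$, and girth greater than $2(R+3)k+1$. Suppose $G(\Lambda)$ has an $(L,R)$-embedding into $H$. Then there is a set $A$ of $N$ vertices of $H$ such that, for every $S\subseteq V(H)$ with $|S|\le s$, every $(2L,S)$-scattered subset of $A$ has at most $s+1$ vertices.
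\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
For each $k\ge2$, let $\Lambda_k$ be a $(k,k)$-network of girth greater than $k^2$. Let $\cC=\{G(\Lambda_k):k\ge2\}$.

For fixed $r$, Lemma~\ref{lem:local} applies to all but finitely many $k$. The remaining graphs have bounded size. So the hereditary closure of $\cC$ has locally bounded clique-width and is monadically dependent. An $r$-shallow induced model of $K_3^{(1)}=C_6$ lies in a ball of radius $8r+3$, and it contains an induced cycle of length at least $6$. So only finitely many graphs of $\cC$ have one, and some $K_h^{(1)}$ is excluded at depth $r$ from all of them. Hence the hereditary closure is ISMF.

Now let $\cH$ be nowhere dense and let $C$ be a positive integer. Put $L=2C$ and $R=5C^2$. Take $s\ge1$ and $f$ from Theorem~\ref{thm:flat} for distance $2L$, and put $N=f(s+2)$. For all large $k$, the network $\Lambda_k$ satisfies the hypotheses of Lemma~\ref{lem:main}. A $C$-quasi-isometry from $G(\Lambda_k)$ to some $H\in\cH$ would give a set $A$ that contradicts Theorem~\ref{thm:flat} for $m=s+2$.
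\end{proof}

\subsection{Local structure}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $v$ be the center of the ball. Let $T$ be the oriented tree induced in $\Lambda$ by the ball of radius $(r+1)k$ around $v$. Let $G'$ be the graph on the sources and sinks of $\Lambda$ that lie in $T$, where $p$ is adjacent to $q$ if $T$ has a directed path from $p$ to $q$. Every directed path between two vertices of our ball lies in $T$. So the ball induces the same graph in $G(\Lambda)$ and in $G'$, and it is enough to treat $G'$.

\medskip\noindent\textbf{Clique-width.}
Root $T$ anywhere. For each node $c$, from the leaves up, we build the part of $G'$ that lies in the subtree of $c$. Sources that reach $c$ get the label \textsf{in}, sinks reachable from $c$ get the label \textsf{out}, and all other vertices get the label \textsf{idle}.

Start with $c$ alone if it is a source or a sink, and with the empty graph otherwise. Then add the children $c'$ one at a time. If the arc goes from $c'$ to $c$, rename \textsf{out} to \textsf{idle} and \textsf{in} to \textsf{new} in the graph of $c'$. Take the disjoint union, add all edges between \textsf{new} and \textsf{out}, and rename \textsf{new} to \textsf{in}. If the arc goes the other way, exchange the roles of \textsf{in} and \textsf{out}. This uses four labels.

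\medskip\noindent\textbf{Induced cycles.}
Suppose that $G'$ has an induced cycle longer than $4$. Each of its edges corresponds to a directed path in $T$, and the paths of consecutive edges intersect. If the paths of two disjoint edges $pq$ and $p'q'$ intersected, then $pq'$ and $p'q$ would be edges too, giving a $4$-cycle on vertices of the induced cycle. So the intersection graph of these paths is a cycle longer than $4$. This is impossible, since intersection graphs of subtrees of a tree are chordal~\cite{Gavril}.
\end{proof}

\subsection{Popular vertices}

This subsection and the next prove Lemma~\ref{lem:main}. Set
\[
t=16(L+1),\qquad \gamma=\frac1{4s},\qquad \delta=\frac{\gamma^2}{2N(L+1)},\qquad D_0=\frac{t^6}{\delta^2}.
\]
Let $G=G(\Lambda)$, let $n$ be the size of a layer, and let $\varphi$ be the embedding. For every edge $pq$ of $G$, with $p$ a source, fix a path of length at most $L$ from $\varphi(p)$ to $\varphi(q)$ in $H$. Let $\pi(p,q)$ be its vertex set.

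Choose $(c_0,\dots,c_k)$ uniformly among the $nD^k$ directed paths from a source to a sink, and write $\pi=\pi(c_0,c_k)$. By regularity, the subpath $(c_i,\dots,c_j)$ is uniform among the $nD^{j-i}$ directed paths from $V_i$ to $V_j$. For $c\in V_i$, define the set of vertices \emph{popular} for $c$ by
\[
X_c=\bigl\{x\in V(H):\ \Pr[\,x\in\pi\mid c_i=c\,]\ge\delta\bigr\}.
\]
Since $|\pi|\le L+1$, we have $|X_c|\le(L+1)/\delta$.

\begin{claim}\label{clm:disjoint}
For $i<j$, we have $\displaystyle\Pr[X_{c_i}\cap X_{c_j}\ne\varnothing]\le\frac{2(L+1)}{\delta\sqrt D}$.
\end{claim}

\begin{proof}
For $x\in V(H)$, let $U_x=\{c\in V(\Lambda):x\in X_c\}$. Suppose that $c,c'\in U_x$. Then there are sources $p$ and $p'$, reaching $c$ and $c'$ respectively, whose images are both within distance $L$ of $x$. By [no collapse], $\dist_G(p,p')\le R$, and so $\dist_\Lambda(c,c')\le(R+2)k$. Therefore all directed paths that start in $U_x$ lie in one ball of radius $(R+3)k$. This ball induces a tree $T_x$.

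Let $J_a$ be the $0/1$ matrix, with rows $V_{a-1}$ and columns $V_a$, that records the arcs of $T_x$ between these two layers. Root $T_x$, and write $J_a=J_a'+J_a''$ according to whether the tail or the head of an arc is the parent. The matrix $J_a'$ has at most one $1$ in each column and at most $D$ in each row. Its rows are thus orthogonal, and its operator norm is at most $\sqrt D$. The same holds for the transpose of $J_a''$. Hence $\|J_a\|\le2\sqrt D$.

It follows that the number of directed paths from $U_x\cap V_i$ to $U_x\cap V_j$ is
\[
\mathbf 1_{U_x\cap V_i}^{\top}\,J_{i+1}\cdots J_j\,\mathbf 1_{U_x\cap V_j}
\ \le\ (2\sqrt D)^{j-i}\cdot\frac{|U_x\cap V_i|+|U_x\cap V_j|}{2}.
\]
For every layer $V_a$ we have $\sum_x|U_x\cap V_a|=\sum_{c\in V_a}|X_c|\le n(L+1)/\delta$. Sum the displayed bound over $x$, and divide by $nD^{j-i}$. This gives
\[
\Pr[X_{c_i}\cap X_{c_j}\ne\varnothing]\le\frac{L+1}{\delta}\Bigl(\frac2{\sqrt D}\Bigr)^{j-i},
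\]
and the claim follows since $D\ge4$.
\end{proof}

\begin{claim}\label{clm:vertex}
There are $i\in[t]$ and $c\in V_i$ such that $\Pr[\,\pi\cap X_c\ne\varnothing\mid c_i=c\,]\le1/8$.
\end{claim}

\begin{proof}
Recall that $t\le k$. By Claim~\ref{clm:disjoint}, the sets $X_{c_1},\dots,X_{c_t}$ fail to be pairwise disjoint with probability at most
\[
\frac{t^2(L+1)}{\delta\sqrt D}\le\frac{L+1}{t}=\frac1{16}.
\]
When they are pairwise disjoint, $\pi$ meets at most $L+1=t/16$ of them. So the expected number of indices $i\in[t]$ with $\pi\cap X_{c_i}\ne\varnothing$ is at most $t/8$. Average first over $i$, and then over the value of $c_i$.
\end{proof}

\subsection{A set that cannot be scattered}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $i$ and $c$ as in Claim~\ref{clm:vertex}, and condition on $c_i=c$. The parts of the random path before and after $c$ are now independent. Let $\mu$ and $\nu$ be the distributions of its source and its sink. Below, $p$ ranges over the support of $\mu$ and $q$ over the support of $\nu$. Every such pair $pq$ is an edge of $G$.

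Call $p$ \emph{good} if $\nu\{q:\pi(p,q)\cap X_c\ne\varnothing\}\le1/4$. By Markov's inequality, the good sources have $\mu$-measure at least $1/2$. For each $p$ let
\[
Y_p=\bigl\{x\in V(H)\setminus X_c:\ \nu\{q:x\in\pi(p,q)\}\ge\gamma\bigr\}.
\]
These sets have three properties.
\begin{itemize}
\item We have $|Y_p|\le(L+1)/\gamma$.
\item If $p$ is good, then $\varphi(p)\in Y_p$. Indeed, $\varphi(p)$ lies in every $\pi(p,q)$, and one of these sets avoids $X_c$.
\item For every $x$, we have $\mu\{p:x\in Y_p\}\le\delta/\gamma$. For $x\in X_c$ this set is empty. For $x\notin X_c$ use Markov's inequality, since $x\in\pi$ has conditional probability less than $\delta$.
\end{itemize}

Choose good sources $p_1,\dots,p_N$ one at a time, so that the sets $Y_{p_j}$ are pairwise disjoint. This is possible because, after $j<N$ choices, the excluded sources have measure at most
\[
j\cdot\frac{L+1}{\gamma}\cdot\frac{\delta}{\gamma}=\frac{j}{2N}<\frac12.
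\]
Let $A=\{\varphi(p_1),\dots,\varphi(p_N)\}$. These vertices are distinct, since $\varphi(p_j)\in Y_{p_j}$.

Let $|S|\le s$. All but at most $s$ of the chosen sources $p$ satisfy $Y_p\cap S=\varnothing$. For such a source, we bound the contributions of $S\cap X_c$ and $S\setminus X_c$ separately and get
\[
\nu\{q:\pi(p,q)\cap S\ne\varnothing\}<\frac14+s\gamma=\frac12.
\]
So for any two such sources $p$ and $p'$, there is a sink $q$ for which both $\pi(p,q)$ and $\pi(p',q)$ avoid $S$. Then $\varphi(p)$ and $\varphi(p')$ are within distance $2L$ in $H-S$. Hence a $(2L,S)$-scattered subset of $A$ has at most $s+1$ vertices.
\end{proof}

\section{Applications}

\subsection{The sharp characterization}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
An ISMF class is $(r,2)$-drill-flat for every $r\ge3$ by Theorem~\ref{thm:two}, and hence also for smaller $r$. The converse is Theorem~\ref{thm:converse}. String graphs form a hereditary ISMF class. By Theorem~\ref{thm:one} with $m=3s+2$, they are not $(4,1)$-drill-flat with any common budget $s$ and overhead.
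\end{proof}

\subsection{No universal distortion}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
We may assume that $C$ is a positive integer. Fix $k=16(2C+1)$. For each $D\ge2$, let $\Lambda_D$ be a $(k,D)$-network of girth greater than $D$, and let $G_D=G(\Lambda_D)$. By Lemma~\ref{lem:local}, the class $\{G_D:D\ge2\}$ has locally bounded clique-width. Lemma~\ref{lem:main} applies with $L=2C$ and $R=5C^2$ for all large $D$. As in the proof of Theorem~\ref{thm:qi}, the class is not $C$-quasi-isometric to any nowhere dense class.

The underlying graphs of the networks $\Lambda_D$ have girth tending to infinity. At each depth, only finitely many of them have a triangle as a shallow minor, so they form a nowhere dense class. We check that the inclusion of $G_D$ into $\Lambda_D$ is a $k$-quasi-isometry. Every vertex of $\Lambda_D$ is within distance $k$ of a source, and $\dist_{\Lambda_D}\le k\dist_{G_D}$. For the other direction, choose for each vertex $c$ a source $\sigma(c)$ that reaches it. If $cc'$ is an arc, then $\sigma(c)$ and $\sigma(c')$ reach a common sink, so they are within distance $2$ in $G_D$. Also $\dist_{G_D}(u,\sigma(u))\le1$ for $u\in V(G_D)$. Hence $\dist_{G_D}\le2\dist_{\Lambda_D}+2$.
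\end{proof}

\end{document}
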